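# Vanishing-Gap Capacity Results for the $K$-user Broadcast Channel with Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $K$-user Rayleigh fading broadcast channel with delayed channel state information at the transmitter is considered, with $N$ antennas per receiver and $M\ge KN$ transmit antennas. Its degrees of freedom are known, but earlier capacity bounds leave gaps that persist at high signal-to-noise ratio (SNR). Let $C_k$ be the ergodic capacity of the channel to $k$ cooperating receivers, and let $R_{(1)}\ge\dots\ge R_{(K)}$ be the ordered rates. We prove that $\sum_k R_{(k)}/C_k\le 1$ is an outer bound up to a gap that vanishes with the SNR, even under output feedback. We then attain this bound up to a vanishing gap using state feedback only. For two users this holds on the entire boundary. For any $K$ it holds in every direction whose coordinates are distinct. The scheme avoids the usual quantization loss by quantizing the overheard signals coarsely and retransmitting the quantization errors in analog form.

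## I. Introduction

In a mobile downlink, channel state information often reaches the transmitter after the channel has changed. Such delayed information at the transmitter (delayed CSIT) still enlarges the capacity region of a broadcast channel (BC), because it reveals what each receiver has overheard [1]–[3]. The size of this gain is understood much better for noiseless channels than for noisy ones.

For the symmetric erasure BC, Wang [1] and Gatzianas, Georgiadis and Tassiulas [2] found the capacity region. He, Yang and Piantanida [4] extended the result to arbitrary input alphabets. The region is

$$\sum_{k=1}^K \frac{R_{(k)}}{C_k}\le 1, \tag{1}$$

where $R_{(1)}\ge\dots\ge R_{(K)}$ are the ordered rates and $C_k$ is the capacity to $k$ receivers that pool their outputs.

For the multi-antenna fading Gaussian BC, Maddah-Ali and Tse [3] found the degrees of freedom (DoF). Work at finite SNR has refined their scheme by precoding [5], by quantization [6], and by joint source-channel coding (JSC) [4]. General two-user inner bounds for channels with feedback also apply [7], [8]. To our knowledge, the best published guarantees are those of Vahid, Maddah-Ali and Avestimehr [6]. Their gap is $1.81$ bits per user for two users, and $2\log_2(K+2)$ bits for the symmetric rate of $K$ users. The JSC scheme of [4] performs better numerically, but it also stays a constant away from the outer bound.

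There is a reason to expect such a gap. In an erasure channel, the transmitter knows exactly what was overheard. In a Gaussian channel, it knows the overheard signal only up to the receiver's noise. A fine quantization of this signal is not known to the overhearing receiver, while a coarse one discards part of what that receiver knows. Either choice costs a constant number of bits per slot.

This paper shows that the cost can be avoided, and that (1) also describes the Gaussian channel at high SNR. The contributions are as follows.

- We prove that (1), with $C_k$ the ergodic MIMO capacity, is an outer bound up to $O(1/\log \mathsf{snr})$ bits. This holds for every $K$, with or without output feedback.
- For two users, we achieve the whole region (1) up to a vanishing gap. In particular, we obtain the exact high-SNR power offset of the two-user channel of [3].
- For any $K$, we achieve (1) up to a vanishing gap in every direction with distinct coordinates. More precisely, for every $\varepsilon>0$ the gap is eventually below $\varepsilon$ outside strips of bounded width around the hyperplanes $R_i=R_j$.

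Inside these strips, for $K\ge3$, we obtain only a bounded gap. In particular, the exact offset of the symmetric rate for three or more users is not determined here.

Several tools are borrowed. The schedule indexed by subsets of users comes from [1]–[3], and its durations depend on the smallest member of a subset, as in the erasure analysis of [4]. Sending a modulo-reduced analog signal to a receiver with side information is the method of Kochman and Zamir [9]. Iterated analog refinement goes back to Schalkwijk and Kailath [10], and Ben-Yishai and Shayevitz [11] combined the two for noisy feedback. We also use hash-and-forward [12]. The new elements are a recursion that turns noisy overheard signals into shared digital data at vanishing cost, its use in a $K$-user code, and the inequality behind the converse.

Section II gives the model. Section III treats two users and explains the main idea. Section IV states the general result and constructs the code, and Section V proves the converse. Section VI concludes. The more technical proofs are in the appendices.

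*Notation.* Logarithms are natural, and rates and word lengths are in nats unless stated otherwise. We write $[k]=\{1,\dots,k\}$. A set used as a subscript denotes the stacked quantities of the users in that set. The constants $c,c_1,c_2,\dots$ and those hidden in $O(\cdot)$ depend only on the number of transmit antennas.

## II. System Model

A transmitter with $M$ antennas sends independent uniform messages $W_1,\dots,W_K$ to $K$ receivers with $N$ antennas each, where $KN\le M$. In slot $t$, receiver $k$ observes

$$Y_{k,t}=H_{k,t}X_t+Z_{k,t}. \tag{2}$$

All entries of the matrices $H_{k,t}\in\mathbb C^{N\times M}$ and of the noises $Z_{k,t}$ are independent $\mathcal{CN}(0,1)$. The input $X_t$ is a function of the messages and of the past channel matrices, and every input sequence satisfies $\sum_{t=1}^n\|X_t\|^2\le nP$. As in [3], [4], [6], the receivers know all channel matrices.

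The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability. We write $\mathcal C^+\supseteq\mathcal C$ for the capacity region when the transmitter also sees all past outputs and the power constraint holds only in expectation.

Let $\mathsf{snr}=P/M$ and $\Lambda=\ln\mathsf{snr}$. For $m\le M$, let $G_m$ be an $m\times M$ matrix with independent $\mathcal{CN}(0,1)$ entries. We use the following standard facts on Wishart matrices. With $\psi$ the digamma function,

$$\gamma_m\triangleq\mathbb E\ln\det(G_mG_m^H)=\sum_{i=0}^{m-1}\psi(M-i).$$

Every eigenvalue $\lambda$ of $G_mG_m^H$ satisfies $\mathbb E\ln^2\lambda<\infty$ and $\mathbb E\lambda^{-1/2}<\infty$. If $m<M$, then also $\mathbb E\lambda^{-1}<\infty$.

The capacity to $k$ cooperating receivers [13] and its affine approximation are

$$C_k=\mathbb E\ln\det\big(I+\mathsf{snr}\,H_{[k]}H_{[k]}^H\big),\qquad \bar C_k=kN\Lambda+\gamma_{kN}. \tag{3}$$

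Since $\ln(1+x)\le2\sqrt x$, we have

$$0<C_k-\bar C_k=O(\mathsf{snr}^{-1/2}). \tag{4}$$

For $R\in\mathbb R_+^K$, let $\Phi(R)$ denote the left side of (1). Rates are of order $\Lambda$, so an error of $\varepsilon/\Lambda$ in $\Phi$ corresponds to a gap of $O(\varepsilon)$ in each rate.

To *multicast* a word means to send it to all receivers with an ordinary channel code. This is possible at rate $\bar C_1$.

## III. The Two-User Case

**Theorem 1.** *Let $K=2$. There is a constant $c$ such that, for all sufficiently large $\Lambda$,*

$$\Big\{R:\Phi(R)\le1-\frac{c\ln\Lambda}{\Lambda^2}\Big\}\subseteq\mathcal C\subseteq\mathcal C^+\subseteq\Big\{R:\Phi(R)\le1+\frac{c}{\Lambda^2}\Big\}.$$

The outer bound is proved in Section V and the inner bound in Appendix B. This section describes the mechanism informally.

### A. Scheme description

Take $M=2$ and $N=1$. Suppose that user 2 is being served and user 1 overhears. After slot $t$, the transmitter rounds $H_{1,t}X_t$ to a point $Q_t$ of a square lattice with a large step $\beta$, leaving an error $e_t$. The step is far above the noise level, so user 1 obtains $Q_t$ exactly with negligible help.

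User 1 also holds the noisy version $e_t+Z_{1,t}$ of the error. To use this knowledge, the transmitter sends

$$X_{t+1}=p_{t+1}+g\begin{pmatrix}e_t\\ s_{t+1}\end{pmatrix}. \tag{5}$$

Here $s_{t+1}\sim\mathcal{CN}(0,1)$ is a code symbol for user 2, and $p_{t+1}$ is a Gaussian code symbol that takes almost all the power.

User 1 subtracts what it knows. The remaining interference is $g(-Z_{1,t},s_{t+1})^T$, which is white Gaussian with power $g^2$ per antenna. It can therefore decode $p$ at a rate close to $\ln(\mathsf{snr}/g^2)$.

Now suppose that user 2 is given the sequences $p$ and $Q$. Then $e_{t+1}$ and $H_{2,t+1}X_{t+1}$ determine $(e_t,s_{t+1})$. Working backward, each slot shrinks the volume of its uncertainty by the factor $\det(g^2H_{[2]}H_{[2]}^H)$. User 2 thus obtains the rate of a receiver that sees both outputs of a white Gaussian input of power $g^2$.

These are the superposition rates of the degraded channel in which a genie gives $Y_1$ to user 2. No quantization noise appears in either rate. Since user 1 knows $Q$, a hash of $Q$ can be delivered to user 2 in the same way as an overheard packet in an erasure channel.

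### B. Comparison to earlier bounds

For $N=1$, Theorem 1 gives the symmetric capacity

$$C_{\rm sym}=\frac{C_1C_2}{C_1+C_2}+o(1)=\frac23\big(\ln\mathsf{snr}+\psi(M)\big)-\frac1{9(M-1)}+o(1). \tag{6}$$

The outer bound $\frac23C_1$ of [6] is therefore loose by $1/(9(M-1))$ nats in the limit.

For a fixed compression noise variance $v$, the JSC rate of [4, Corollary 1] equals

$$\frac{\bar C_1(\bar C_2-\ln v)}{\bar C_1+\bar C_2-\ln v+\ln(1+1/v)}+o(1)=C_{\rm sym}-\frac29\ln\Big(\sqrt v+\frac1{\sqrt v}\Big)+o(1).$$

The smallest such loss is $2/9$ bit per user, or about $1$ dB. Recursion (5) recovers it.

## IV. The General Case with $K$ Users

The main result is the following.

**Theorem 2.** *There are constants $c$ and $\Lambda_0$, depending only on $M$, such that the following hold for $\Lambda\ge\Lambda_0$.*

*(a) Every $R\in\mathcal C^+$ satisfies $\Phi(R)\le1+c/\Lambda^2$.*

*(b) Let $c\le\beta\le\Lambda$. A tuple $R\in\mathbb R_+^K$ belongs to $\mathcal C$ if*

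$$\Phi(R)\le1-\frac{c\ln^2\beta}{\beta\Lambda}\qquad\text{and}\qquad R_{(k)}\ge\Big(1+\frac{c\ln\beta}{\Lambda}\Big)R_{(k+1)}\quad\text{for all }k<K. \tag{7}$$

Thus a separation of $O(\ln\beta)$ nats between the rates suffices for a gap of $O(\beta^{-1}\ln^2\beta)$. For fixed $\beta$, any tuple in (1) satisfies (7) after its rates are lowered by $O(1)$, so the gap is bounded everywhere. Taking $\beta=\Lambda$, and using Theorem 1 for the last case below, gives the following.

**Corollary 1.** *Fix $d_1>\dots>d_K>0$, or let $K=2$ and $d_1=d_2>0$. Then*

$$\max\{x:xd\in\mathcal C\}=\Big(\sum_{k=1}^K\frac{d_k}{C_k}\Big)^{-1}+O_d\Big(\frac{\ln^2\Lambda}{\Lambda}\Big).$$

*The same expansion holds for $\mathcal C^+$. In these directions, the gain from output feedback tends to zero.*

The rest of this section proves part (b). Throughout, $\beta$ and $\Lambda$ are large and $\beta\le\Lambda$. We set

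$$g^2=\mathsf{snr}/\beta^4,\qquad P_1=(1-3\beta^{-2})\,\mathsf{snr},\qquad L=\lceil\beta\Lambda\rceil.$$

In particular, $g\ge\beta^2$.

The code has three levels. A *chain* is a finite run of a recursion like (5). A *block* is a random code over many independent chains. A *frame* contains one block for each nonempty set of users.

### A. Chains

Let $q_\Delta$ round real and imaginary parts to the nearest multiple of $\Delta$. In every slot and for every user $k$, define

$$Q_k=q_\beta(H_kX),\qquad e_k=H_kX-Q_k,\qquad \tilde Q_k=q_{g/\beta}(Q_k).$$

The transmitter knows these quantities one slot later.

A chain has a *lead* $j\in[K]$, and the users $1,\dots,j-1$ are its *helpers*. A chain with lead 1 is a single slot with input $V=X\sim\mathcal{CN}(0,P_1I_M)$.

For $j\ge2$, the chain consists of $L$ rounds of $j-1$ slots. In slot $l$ of round $u$, the transmitter sends

$$X(u,l)=p(u,l)+g\,r(u,l)+w(u,l), \tag{8}$$

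where $p(u,l)\sim\mathcal{CN}(0,P_1I_M)$ and $w(u,l)\sim\mathcal{CN}(0,g^2\beta^{-2}I_M)$. The registers start from $r(1,l)\sim\mathcal{CN}(0,I_M)$ and are updated by stacking vectors:

$$r(u+1,l)=\big(e_l(u,1),\dots,e_l(u,j-1),\ E(u,l)\,r(u,l),\ s(u+1,l)\big). \tag{9}$$

Here $s(u+1,l)\sim\mathcal{CN}(0,I_N)$. The matrix $E(u,l)$ is a function of $H_{[j]}(u,l)$ whose $M-jN$ orthonormal rows are orthogonal to the rows of $H_{[j]}(u,l)$. The dimensions in (9) add up to $M$.

All the Gaussian vectors just introduced are independent. Let $S$ collect the vectors $r(1,l)$ and $s(u,l)$. The *input* of the chain is $V=(S,w)$, and the *pad* of helper $l$ is $p_l=(p(u,l))_{u\le L}$. For $j=1$ there are no pads.

**Lemma 1.** *Consider a chain with lead $j$. Let each symbol stand for its sequence over the chain, and divide all entropies and mutual informations by the number of slots. Then:*

*(a) $\mathbb E\|X\|^2<P$ in every slot.*

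*(b) For every $k$, the entropy of $Q_k-q_\beta(Y_k)$ is $O(\beta^{-1}\ln\beta)$, and that of $\tilde Q_k$ is $O(\ln\beta)$.*

*(c) $I(V;Y_j,Q_{[j-1]}\mid H,p)>a_j$, for numbers*
$$a_1=\bar C_1-O(1/\beta),\qquad a_j=\bar C_j-4jN\ln\beta-O(1/\beta)\quad(j\ge2).$$

*(d) For $\mathcal A\subset[K]$ and $k\notin\mathcal A$,*
$$I(V;Y_k,Q_{\mathcal A}\mid H,p)\ge(|\mathcal A|+1)N\Lambda-O(\ln\beta).$$

*(e) For $l<j$, and numbers $\rho_l=4lN\ln\beta-O(1/\beta)$,*
$$I(p_l;Y_l,Q_l,\tilde Q_{[l-1]}\mid H)>\rho_l/(j-1).$$

*(f) If $j=2$, then*
$$I(V,p;Y_2\mid H)\ge\bar C_1-O(1/\beta),\qquad I(V;Y_2\mid H,p)\ge\bar C_1-2N\ln\beta-O(1).$$

The proof is in Appendix A. Parts (c) and (e) are accurate to $O(1/\beta)$ and determine the final rates. The larger error in (d) will be absorbed by the separation of the rates.

Fix $\theta=c_0\ln\beta$, with $c_0$ large enough that the left side of (d) exceeds $(|\mathcal A|+1)N\Lambda-\theta$ and that $|a_j-jN\Lambda|\le\theta$ for all $j$. Put

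$$\kappa^\pm=N\Lambda\pm2\theta.$$

### B. Blocks

From now on, durations and word lengths are measured in units of a common parameter $n\to\infty$, and rounding is ignored. "Decodes" means with error probability tending to zero. We use the following form of hash-and-forward.

**Lemma 2.** *Consider a memoryless channel with input $V$, output $Y$, and a state $\Sigma$ that is independent of $V$ and known to the decoder. Let $Q_l$, $l\in\mathcal L$, be discrete functions of $(V,\Sigma)$. The decoder also receives independent uniform random hashes of the sequences $Q_l^n$, at rates $\kappa_l$. An i.i.d. random codebook of rate $\sigma$ can be decoded if the mutual informations below are finite and*

$$\sigma<I(V;Y,Q_{\mathcal A}\mid\Sigma)+\sum_{l\in\mathcal L\setminus\mathcal A}\kappa_l\qquad\text{for all }\mathcal A\subseteq\mathcal L. \tag{10}$$

*Proof.* Write $I_{\mathcal A}$ for the mutual information in (10). For each codeword, the decoder computes the sequences $Q_l^n$ that it would have produced. It accepts the codeword if all hashes match and, for each $\mathcal A$, the information density associated with $I_{\mathcal A}$ exceeds $n(I_{\mathcal A}-\eta)$. By the law of large numbers, the true codeword is accepted with probability tending to one.

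Consider a false codeword whose sequences equal the true ones exactly for $l\in\mathcal A$. To be accepted, it must pass the density test against the true $(Y^n,Q^n_{\mathcal A},\Sigma^n)$, of which it is independent. This has probability at most $e^{-n(I_{\mathcal A}-\eta)}$. Its remaining hashes must also collide, which has conditional probability $e^{-n\sum_{l\notin\mathcal A}\kappa_l}$. A union bound over codewords and sets, with $\eta$ small, finishes the proof. ∎

*Codebook generation.* Let $\mathcal J\subseteq[K]$ be nonempty, with $j=\min\mathcal J$ and $t=|\mathcal J|$. Block $\mathcal J$ consists of chains with lead $j$. The number of users $l>j$ outside $\mathcal J$ is $\mu=K-j-t+1$.

The block carries a message $W_{\mathcal J}$ of rate

$$\sigma_{j,t}=a_j+\mu\kappa^-$$

per slot, using an i.i.d. codebook for $V$. Each helper $l$ has a *pad message* of rate $\rho_l/(j-1)$, using an i.i.d. codebook for $p_l$.

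For each $l\notin\mathcal J$, the *relay word* $B_{\mathcal J,l}$ is a random hash of the sequence $Q_l$ over the block. Its rate is $\kappa^+$ if $l<j$ and $\kappa^-$ if $l>j$. All codebooks and hashes are independent.

**Lemma 3.** *In block $\mathcal J$:*

1. *Each user $k$ decodes $Q_k$ from $Y_k$ and a bin index of rate $O(\beta^{-1}\ln\beta)$.*
2. *Helper $l$ decodes its pad message from $Y_l$, $Q_l$ and $\tilde Q_{[l-1]}$. Each $\tilde Q_i$ can be described at rate $O(\theta)$.*
3. *The lead decodes $W_{\mathcal J}$ from its output, the pad messages and the relay words.*
4. *Every other user in $\mathcal J$ does the same if it is also given a prefix of $W_{\mathcal J}$ of rate $2\theta$.*

*Proof.* The chains of a block are i.i.d. Claims 1 and 2 follow from Lemma 1(b), (e), by random binning, lossless source coding and channel coding.

For claims 3 and 4, apply Lemma 2 with $\Sigma=(H,p)$ and $\mathcal L=[K]\setminus\mathcal J$. For $\mathcal A\subseteq\mathcal L$, put $x=|[j-1]\setminus\mathcal A|$ and $y=|\mathcal A\setminus[j-1]|$. For any user in $\mathcal J$, Lemma 1(d) shows that the right side of (10), per slot, exceeds

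$$(j-x+y)N\Lambda-\theta+x\kappa^++(\mu-y)\kappa^-=jN\Lambda-\theta+2\theta(x+y)+\mu\kappa^-.$$

This is always at least $\sigma_{j,t}-2\theta$, which proves claim 4. It is at least $\sigma_{j,t}$ unless $\mathcal A=[j-1]$. For the lead, that remaining case is Lemma 1(c). ∎

### C. Frames

*Encoding.* A frame sends the blocks in order of increasing $|\mathcal J|$. The message $W_{\{j\}}$ consists of $b_j$ nats of private data for user $j$. Every pad message is further private data for its helper.

For $|\mathcal J|\ge2$ and $j=\min\mathcal J$, the message is the concatenation

$$W_{\mathcal J}=\big(B_{\mathcal J\setminus\{l\},\,l}\oplus B_{\mathcal J\setminus\{j\},\,j}\big)_{l\in\mathcal J\setminus\{j\}}, \tag{11}$$

where the second summand is extended with zeros to the length of the first. The transmitter can compute all relay words from the delayed CSIT. The duration of block $\mathcal J$ depends only on $j$ and $t$, and is given by

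$$n_{j,1}=\frac{b_j}{\sigma_{j,1}},\qquad n_{j,t}=\frac{(t-1)\kappa^-}{\sigma_{j,t}}\,n_{j,t-1}.$$

Since $\sigma_{j,t}=(K-t+1)N\Lambda+O(\theta)$, it follows that

$$\kappa^\pm n_{j,t}=\frac{b_j}{K\binom{K-1}{t-1}}\big(1+O(\theta/\Lambda)\big). \tag{12}$$

The first summands in (11) come from blocks with lead $j$, and the second comes from a block with a larger lead. By (12), the second is no longer than the first, as required, provided that

$$b_j\ge(1+c_1\theta/\Lambda)\,b_{j+1}\qquad\text{for all }j<K. \tag{13}$$

All bin indices of Lemma 3 are multicast after the frame. For $i<K$, the *correction* $F_i$ of the frame consists of:

- the pad message of helper $i$ and the description of $\tilde Q_i$, for each block with lead larger than $i$;
- the prefix of rate $2\theta$ of $W_{\mathcal J}$, for each block with lead $i$.

Each correction has $O(\theta)$ nats per slot of the frame.

*Decoding.* We claim that user $k$, if given $F_1,\dots,F_{k-1}$, decodes its private data and can compute $F_k$.

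1. It recovers $Q_k$ in every block, and hence $\tilde Q_k$ and all its relay words.
2. It decodes its pad messages, using the descriptions of $\tilde Q_{[k-1]}$ in the corrections.
3. It decodes $W_{\mathcal J}$ for all $\mathcal J\ni k$, in order of decreasing size.

To justify step 3, let $l\notin\mathcal J$. The user has already decoded $W_{\mathcal J\cup\{l\}}$. It knows its own relay word in that message, so (11) reveals all the others, including $B_{\mathcal J,l}$. The lead $j$ of block $\mathcal J$ is at most $k$. Hence the pad messages of the block are contained in $F_1,\dots,F_{k-1}$, and so is the prefix when $j<k$. Lemma 3 now gives $W_{\mathcal J}$. The three steps recover the private data and every part of $F_k$, which proves the claim.

*Duration.* The messages of the blocks with lead $j$ have total length $b_j$ plus the total length of the rate-$\kappa^-$ relay words that these blocks produce. Since $\sigma_{j,t}=a_j+\mu\kappa^-$, these blocks last $b_j/a_j$ in total. On average, each of their slots therefore delivers $a_j$ nats to user $j$ and $\rho_l/(j-1)$ nats to each user $l<j$.

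Define the linear function $\bar\Phi(x)=\sum_kx_k/\bar C_k$. Since $kN/\bar C_k=1/\Lambda+O(\Lambda^{-2})$ for every $k$, the terms in $\ln\beta$ cancel to first order:

$$\frac{a_j}{\bar C_j}+\sum_{l<j}\frac{\rho_l}{(j-1)\bar C_l}\ge1-O\Big(\frac{\ln\beta}{\Lambda^2}+\frac1{\beta\Lambda}\Big).$$

Thus a frame that delivers $x_k$ private nats to user $k$, pads included, lasts at most

$$\bar\Phi(x)\Big(1+O\Big(\frac{\ln\beta}{\beta\Lambda}\Big)\Big). \tag{14}$$

### D. Delivery of the corrections

Multicasting the corrections would cost $O(\theta)$ nats per slot, which is too much. We use instead the fact that user $i$ can compute $F_i$, and only later users need it.

Let $\nu=1+c\ln\beta/\Lambda$. The constant $c$ is chosen below, and $\Lambda_0$ is then taken large enough that $\nu\le2$. Consider first the target

$$R_k=\nu^{-(k-1)}R_1,\qquad\bar\Phi(R)=1.$$

Every $R_k$ is of order $\Lambda$. This estimate and the following ones hold with constants independent of $c$.

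We send one *main frame* with $0\le b_k\le R_k$. It lasts at most $\sum_kR_k/a_k\le2$, so each of its corrections $F_i$ has length at most $c_2\theta$.

We then send $K-1$ *auxiliary frames* with new private data, each with $b_j=2Kc_2\theta\,(K+1-j)$. These lengths satisfy (13). By (12), for $i<k$ the zeros appended to the second summand of $W_{\{i,k\}}$ have length

$$\kappa^-n_{i,1}-\kappa^+n_{k,1}\ge2c_2\theta-O(\theta^2/\Lambda)\ge c_2\theta.$$

In auxiliary frame $i$, and for every $k>i$, we write the main-frame correction $F_i$ over these zeros. User $k$ knows the first summand, so it reads $F_i$ when it decodes this frame. User $i$ decodes the frame as before once it knows $F_i$. The corrections of the auxiliary frames themselves are multicast.

The decoding order is not circular. User $k$ first decodes auxiliary frames $1,\dots,k-1$ and obtains $F_1,\dots,F_{k-1}$. It then decodes the main frame and computes $F_k$. Finally, it decodes the remaining auxiliary frames.

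The auxiliary frames last $O(\theta/\Lambda)$ and deliver $y_k=O(\theta)$ private nats to user $k$. We choose the lengths of the main frame, successively for $k=K,\dots,1$, so that

$$b_k+\sum_{j>k}\frac{\rho_k}{j-1}\,\frac{b_j}{a_j}+y_k=R_k.$$

Then $R_k-O(\theta)\le b_k\le R_k$. Hence (13) holds if $c$ is large enough, and user $k$ receives exactly $R_k$ private nats in total.

The multicast data consist of $O(\beta^{-1}\ln\beta)$ nats of bin indices and $O(\theta^2/\Lambda)$ nats of corrections. By (14), the whole transmission lasts at most

$$1+O\Big(\frac{\ln\beta}{\beta\Lambda}+\frac{\theta^2}{\Lambda^2}\Big)=1+O\Big(\frac{\ln^2\beta}{\beta\Lambda}\Big). \tag{15}$$

The messages of a block are independent of that block's codebooks and hashes, so Lemma 3 applies to every block. A union bound over the finitely many decoding steps gives a vanishing error probability. By Lemma 1(a) and the law of large numbers, the power constraint holds with probability tending to one. The transmitter falls silent if it would otherwise violate the constraint. Averaging then yields a deterministic code.

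Finally, let $R$ satisfy (7), with the users labeled by decreasing rate. Then $R$ is a nonnegative combination of the $K$ vectors

$$(1,\nu^{-1},\dots,\nu^{-(k-1)},0,\dots,0),\qquad k\in[K].$$

The construction above, applied to the first $k$ users, handles the $k$th vector. Since $\bar\Phi$ is linear, time sharing together with (4) and (15) proves Theorem 2(b). ∎

## V. The Converse

We use the usual physically degraded enhancement [14], [3]. The new step is the following inequality, proved in Appendix C.

**Lemma 4.** *Let $(X,U)$ be independent of the channel matrices and noises, with $\mathbb E\|X\|^2\le P$. Put $I_m(U)=I(X;G_mX+Z\mid G_m,U)$. For $2\le m\le M$, uniformly in the law of $(X,U)$,*

$$\frac{I_m(U)}{m\Lambda+\gamma_m}\le\frac{I_{m-1}(U)}{(m-1)\Lambda+\gamma_{m-1}}+O(\Lambda^{-2}).$$

*Proof of Theorem 2(a).* Label the users by decreasing rate, and consider a sequence of codes that may use output feedback. For $0\le k<K$, put

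$$U_{k,t}=\big(W_{[k]},\,Y_{[k+1]}^{t-1},\,H^{t-1}\big),$$

where $W_{[k]}$ here denotes the messages of the first $k$ users. Fano's inequality and the chain rule give

$$n(R_k-o(1))\le\sum_{t=1}^n\Big[h(Y_{[k],t}\mid U_{k-1,t},H_t)-h(Y_{[k],t}\mid U_{k-1,t},W_k,H_t)\Big].$$

For $k<K$, the subtracted term is at least $h(Y_{[k],t}\mid U_{k,t},H_t)$. For $k=K$, it is at least the entropy of the noise.

Choose $t$ uniformly at random and include it in each $U_k$. Then

$$R_k\le I_{kN}(U_{k-1})-I_{kN}(U_k)+o(1),$$

where the second term is absent for $k=K$. Dividing by $\bar C_k$ and summing gives

$$\bar\Phi(R)\le\frac{I_N(U_0)}{\bar C_1}+\sum_{k=2}^K\Big[\frac{I_{kN}(U_{k-1})}{\bar C_k}-\frac{I_{(k-1)N}(U_{k-1})}{\bar C_{k-1}}\Big]+o(1).$$

The first term is at most $C_1/\bar C_1$. Each bracket is at most $O(\Lambda^{-2})$, by $N$ applications of Lemma 4. Let $n\to\infty$, and use (4) and $\Phi(R)\le\bar\Phi(R)$. ∎

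## VI. Conclusion

The formula that gives the capacity region of the symmetric erasure BC also gives the high-SNR capacity of the Rayleigh fading BC with delayed CSIT and $M\ge KN$, including the constant term. This was shown on the whole boundary for two users, and in every direction with distinct rates for any number of users. In these cases, the transmitter loses asymptotically nothing by not knowing the receiver noise.

The results are asymptotic, and the proved convergence is only logarithmic in the SNR. For $K\ge3$, the construction uses unequal rates to carry its corrections. Whether (1) is attained within $o(1)$ at equal rates remains open.

## Appendix A: Proof of Lemma 1

We use one elementary fact. A unimodal density $\varphi$ on $\mathbb R$ satisfies

$$\sum_{i\in\mathbb Z}\varphi(x+i\beta)\le\frac1\beta+\max\varphi\qquad\text{for all }x. \tag{16}$$

In this appendix, information quantities are not normalized unless stated otherwise.

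**(a)** The case $j=1$ is clear. For $j\ge2$, the register $r(u,l)$ is independent of $H(u,l)$, and isotropy gives $\mathbb E[E^HE]=(1-jN/M)I$. Every entry of $e_l$ has squared modulus at most $\beta^2/2$. Hence

$$\mathbb E\|r(u+1,l)\|^2\le jN\beta^2+(1-jN/M)\,\mathbb E\|r(u,l)\|^2.$$

By induction,

$$\mathbb E\|r(u,l)\|^2\le M\beta^2. \tag{17}$$

The three terms of (8) are independent, so $\mathbb E\|X\|^2\le P(1-3\beta^{-2}+\beta^{-2}+\beta^{-6})<P$.

**(b)** Let $v$ be the real part of an entry of $H_kX$. Let $\mathbf h$ be the corresponding row of $H_k$, and let $z$ be the real part of the corresponding noise. Given $H$, and given the current $r$ and $w$ if $j\ge2$, the variable $v$ is Gaussian with maximal density $(\pi P_1)^{-1/2}\|\mathbf h\|^{-1}$.

The integer $|q_\beta(v)-q_\beta(v+z)|/\beta$ counts the cell boundaries between $v$ and $v+z$. By (16), its mean is at most

$$\mathbb E|z|\,\big(\beta^{-1}+(\pi P_1)^{-1/2}\,\mathbb E\|\mathbf h\|^{-1}\big)=O(1/\beta).$$

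An integer variable with mean absolute value $O(1/\beta)$ has entropy $O(\beta^{-1}\ln\beta)$. Imaginary parts are treated in the same way, and subadditivity gives the first claim.

Each real coordinate of $\tilde Q_k$ is $g/\beta$ times an integer with second moment $O(\beta^6)$. This gives the second claim.

**(c)** For $j=1$, the mutual information is at least $\bar C_1+N\ln(1-3\beta^{-2})$. Let $j\ge2$, and put $v(u,l)=gH_j(u,l)r(u,l)$ for $u<L$.

Fix the values of $H$, $p$, $w$ and $Q_{[j-1]}$. For $i<j$, the error $e_i(u,l)$ is then $gH_i(u,l)r(u,l)$ plus a constant. By (9), the map

$$\big(r(u,\cdot),s(u+1,\cdot)\big)\longmapsto\big(v(u,\cdot),r(u+1,\cdot)\big)$$

is affine. Up to a permutation of coordinates, its linear part is the identity on $s$ together with the square blocks

$$\begin{pmatrix}gH_{[j]}(u,l)\\E(u,l)\end{pmatrix},\qquad l<j.$$

Each block has squared absolute determinant $\det(g^2H_{[j]}H_{[j]}^H)$, whose expected logarithm is $\bar C_j-4jN\ln\beta$.

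Composing these maps shows that $S\mapsto(v,r(L,\cdot))$ is an affine bijection whose determinant depends only on $H$. With $\Omega=(Y_j,Q_{[j-1]},H,p,w)$, we obtain

$$h(S\mid\Omega)=h(v,r(L,\cdot)\mid\Omega)-(j-1)(L-1)(\bar C_j-4jN\ln\beta).$$

Now $\Omega$ determines $v+Z_j$, because $Y_j-H_j(p+w)=v+Z_j$. Together with (17), this gives

$$h(v,r(L,\cdot)\mid\Omega)\le(j-1)\big[(L-1)N\ln\pi e+M\ln(\pi e\beta^2)\big]=h(S)+2(j-1)M\ln\beta.$$

Since $S$ is independent of $(H,p,w)$,

$$I(V;Y_j,Q_{[j-1]}\mid H,p)\ge h(S)-h(S\mid\Omega)\ge(j-1)\big[(L-1)(\bar C_j-4jN\ln\beta)-2M\ln\beta\big].$$

Divide by $(j-1)L$ and use $L\ge\beta\Lambda$.

**(d)** Let $j\ge2$. Condition on $S$ and apply the chain rule to the independent vectors $w$, in time order. Given $H$, $p$, $S$ and the earlier vectors $w$, the current register is known.

The current $(Y_k,Q_{\mathcal A})$ therefore estimates $H_{\mathcal A\cup\{k\}}w$ with mean squared error at most $\beta^2$ per entry. With $m=(|\mathcal A|+1)N\le M$, each slot contributes at least

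$$h(H_{\mathcal A\cup\{k\}}w\mid H)-m\ln(\pi e\beta^2)=m\Lambda+\gamma_m-8m\ln\beta.$$

For $j=1$, use $X$ in place of $w$.

**(e)** Helper $l$ forms an estimate of its register, starting from $\hat r(1,l)=0$:

$$\hat r(u+1,l)=\Big(\big(Y_l(u,i)-Q_l(u,i)\big)_{i<j},\ E(u,l)\hat r(u,l),\ 0\Big).$$

The error $\epsilon=r-\hat r$ satisfies

$$\epsilon(u+1,l)=\Big(\big(-Z_l(u,i)\big)_{i<j},\ E(u,l)\epsilon(u,l),\ s(u+1,l)\Big).$$

Given $H$, the three parts are independent. By induction, $\epsilon(u,l)\sim\mathcal{CN}(0,I_M)$ given $H$.

In slot $(u,l)$, the helper computes

$$(\tilde Q_1,\dots,\tilde Q_{l-1},Y_l)-gH_{[l]}\hat r=H_{[l]}(p+g\epsilon+w)+\zeta,$$

where $\|\zeta\|^2\le O(g^2/\beta^2)+\|Z_l\|^2$. It multiplies this vector by $\Gamma=(H_{[l]}H_{[l]}^H)^{-1/2}$.

The matrix $\Gamma H_{[l]}$ has orthonormal rows, and $\mathbb E\|\Gamma\|^2<\infty$ because $lN<M$. By Minkowski's inequality, the result estimates $\Gamma H_{[l]}p\sim\mathcal{CN}(0,P_1I_{lN})$ with average mean squared error at most $g^2(1+O(1/\beta))$ per entry. Its mutual information with $p(u,l)$, given $H$, is thus at least

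$$lN\ln\frac{P_1}{g^2(1+O(1/\beta))}=4lN\ln\beta-O(1/\beta).$$

The $L$ vectors $p(u,l)$ are independent, so these lower bounds add. Divide by $(j-1)L$.

**(f)** Here each round is a single slot. Given $H$, $V$ and the earlier pads, the current register is known. By the chain rule, each pad contributes at least $\bar C_1+N\ln(1-3\beta^{-2})$ to $I(p;Y_2\mid H,V)$. This proves the first bound.

For the second bound, fix $u\ge2$. Condition on $H$, $p$, $S$, $Z_2$, all vectors $w$ except $w(u-1)$, and $H_2(u-1)w(u-1)$. These determine $Y_2(1),\dots,Y_2(u-1)$. Moreover, $Y_2(u)$ is a constant plus $gH'e_1(u-1)$, where $H'$ consists of the first $N$ columns of $H_2(u)$.

Under this conditioning, $H_1(u-1)w(u-1)$ is Gaussian with covariance $g^2\beta^{-2}H_1\Pi H_1^H$, where $\Pi$ projects onto the kernel of $H_2(u-1)$. Let $\lambda$ be the smallest eigenvalue of $H_1\Pi H_1^H$. This is a Wishart matrix with $M-N\ge N$ degrees of freedom.

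Since $g/\beta\ge\beta$, the Gaussian vector has an independent additive component with law $\mathcal{CN}(0,\beta^2\lambda I_N)$. By (16), the conditional density of $e_1(u-1)$ is at most $\beta^{-2N}(1+\lambda^{-1/2})^{2N}$. Consequently,

$$h\big(Y_2(u)\mid Y_2(1),\dots,Y_2(u-1),H,p\big)\ge N\ln(g^2\beta^2)-O(1)=\bar C_1-2N\ln\beta-O(1).$$

Subtract the noise entropy, sum over $u\ge2$, and divide by $L$. The first slot contributes a nonnegative amount, and omitting it costs only $O(\Lambda/L)$. ∎

## Appendix B: Proof of Theorem 1

The outer bound is Theorem 2(a). The nonzero vertices of $\{\Phi\le1\}$ are $(C_1,0)$, $(0,C_1)$, and the symmetric point with rates $C_1C_2/(C_1+C_2)$. The first two are achievable, so it suffices to approach the third.

Consider a block of chains with lead 2, message rate $a_2$ and pad rate $\rho=\rho_1$. As in Lemma 3, the helper decodes $Q_1$ from a multicast bin index, and then decodes the pad message.

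Let $A_1=I(p;Y_2\mid H)$ and $A_2=I(V;Y_2\mid H,p)$, both per slot. Each input is independent of the current channel, so $A_1+A_2\le C_1$. Lemma 1(f) then gives

$$A_1+A_2=\bar C_1+O(1/\beta),\qquad A_1\le2N\ln\beta+O(1)<\rho,\qquad A_2<a_2.$$

For this block, define the relay word to consist of two parts:

- a prefix of the pad message, of rate $\rho-A_1+1/\beta$;
- a hash of $Q_1$, of rate $a_2-A_2+1/\beta$.

Both the transmitter and the helper know this word. Its rate is

$$\kappa=a_2+\rho-\bar C_1+O(1/\beta).$$

Given the relay word, the lead first decodes the pad, whose remaining rate is below $A_1$. It then decodes its message by Lemma 2 and Lemma 1(c).

The code runs in many stages. Each stage contains two such blocks of unit duration, with the roles of the users exchanged. The XOR of the two relay words has length $\kappa$. A part of length $2\rho$ becomes the two pad messages of the next stage, and the rest is multicast. The pad messages of the first stage are fixed, and the XOR of the last stage is multicast in full.

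Each user decodes the stages backward. Suppose that it knows the XOR of the current stage. In the block where it is the helper, it decodes the pad and computes the relay word. Removing that word from the XOR gives the other relay word, with which it decodes the pad and the message of its own block. It now has both pad messages, which complete the XOR of the preceding stage.

The error and power analyses are as in Section IV-D. As the number of stages grows, and since $a_2=\bar C_2-2\rho+O(1/\beta)$, each user obtains the rate

$$\frac{a_2}{2+\big(\kappa-2\rho+O(\beta^{-1}\ln\beta)\big)/\bar C_1}=\frac{\bar C_1(\bar C_2-2\rho)}{\bar C_1+\bar C_2-3\rho}+O\Big(\frac{\ln\beta}\beta\Big).$$

The main term differs from $\bar C_1\bar C_2/(\bar C_1+\bar C_2)$ by

$$\frac{\rho\,\bar C_1(\bar C_2-2\bar C_1)}{(\bar C_1+\bar C_2)(\bar C_1+\bar C_2-3\rho)}=O(\rho/\Lambda),$$

because $\bar C_2-2\bar C_1=O(1)$. Taking $\beta=\Lambda$ gives a gap of $O(\ln\Lambda/\Lambda)$. Time sharing completes the proof. ∎

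## Appendix C: Proof of Lemma 4

The idea is to average over the SNR in logarithmic scale. In this average, the random singular values of the channel act only through their expected logarithms. All information quantities below are conditioned on $U$ and on the matrix in use.

*Orthonormal measurements.* Let $u_1,\dots,u_M$ be the rows of a Haar unitary matrix. For $x\in\mathbb R^i$, define

$$\phi_i(x)=I\big(X;(e^{x_a/2}u_aX+Z_a)_{a\le i}\big),\qquad f=\phi_1,\qquad \tau_i(x)=\sum_{a\le i}f(x_a)-\phi_i(x).$$

Lowering $x_a$ amounts to scaling output $a$ and adding independent noise to it. The function $\tau_i\ge0$ is the divergence of the joint law of the outputs from the product of their marginals. By data processing, both $\phi_i$ and $\tau_i$ are nondecreasing in each coordinate.

For any vector $T\in\mathbb C^i$ independent of $Z$, the quantity $h(e^{t/2}T+Z)-it=h(T+e^{-t/2}Z)$ is nonincreasing in $t$. Hence $t\mapsto\phi_i(t\mathbf 1)$ is $i$-Lipschitz. We also have $f(t)\le\ln(1+e^t\mathsf{snr})$, so the integrals below converge. By symmetry and Han's inequality [15],

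$$\frac{\phi_m(t\mathbf 1)}m\le\frac{\phi_{m-1}(t\mathbf 1)}{m-1}. \tag{18}$$

*Gaussian measurements.* Put $J_i(t)=I(X;e^{t/2}G_iX+Z)$, so that $J_i(0)=I_i(U)$. Let $\xi$ be the vector of logarithms of the eigenvalues of $G_iG_i^H$. The singular value decomposition and unitary invariance give

$$J_i(t)=\mathbb E\,\phi_i(t\mathbf 1+\xi). \tag{19}$$

By monotonicity and the Lipschitz bound, $J_i(0)=\phi_i(0)+O(1)$. Define

$$D(t)=\frac{J_{m-1}(t)}{m-1}-\frac{J_m(t)}m,\qquad D_0=D(0).$$

We first show that $D$ is nondecreasing. Write $Y_1,\dots,Y_m$ for the scalar outputs and $Y_{-a}$ for all of them except $Y_a$. Then

$$m(m-1)D(t)=\sum_{a\le m}h(Y_{-a})-(m-1)h(Y)=h(Y_{-m})-\sum_{a<m}h(Y_a\mid Y_{-a}).$$

This is the dual total correlation of the outputs [15]. The last expression cannot increase when $Y_m$ alone is degraded. The middle expression is symmetric, so the same holds for every output. Degrading the outputs one at a time proves the claim.

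Also $D(t)\le J_1(t)\le e^tP$. Splitting the integral at $t=-\Lambda$ therefore gives

$$\int_{-\infty}^0D(t)\,dt\le\Lambda D_0+M. \tag{20}$$

Next, the increments $\Delta_i=J_i(0)-J_{i-1}(0)$, with $J_0=0$, are nonincreasing by symmetry and conditioning. Hence

$$m(m-1)D_0=\sum_{i<m}(\Delta_i-\Delta_m)\ge\Delta_1-\Delta_m\ge0.$$

It follows that $iJ_1(0)-J_i(0)\le m^3D_0$ for $i\le m$, and so

$$\tau_i(0)=O(1+D_0). \tag{21}$$

*Averaging over the SNR.* Fix $x\in\mathbb R^i$ and let $z=\max_a|x_a|$. Since $f$ is 1-Lipschitz,

$$\int_{-\infty}^0\big[f(t+x_a)-f(t)\big]dt=\int_0^{x_a}f(t)\,dt=x_af(0)+O(z^2).$$

Since $\tau_i(t\mathbf 1+x)$ lies between $\tau_i((t-z)\mathbf 1)$ and $\tau_i((t+z)\mathbf 1)$,

$$\Big|\int_{-\infty}^0\big[\tau_i(t\mathbf 1+x)-\tau_i(t\mathbf 1)\big]dt\Big|\le z\,\tau_i(z\mathbf 1)\le z\big(\tau_i(0)+iz\big).$$

Set $x=\xi$ and take expectations. Using (19), (21) and $\mathbb E\sum_a\xi_a=\gamma_i$, we obtain, for $i\le m$,

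$$\int_{-\infty}^0J_i(t)\,dt=\int_{-\infty}^0\phi_i(t\mathbf 1)\,dt+\gamma_if(0)+O(1+D_0).$$

Let $\delta=\gamma_{m-1}/(m-1)-\gamma_m/m$, which is nonnegative because $\psi$ is increasing. Combining the last display with (18) and (20) gives

$$\Lambda D_0+M\ge\delta f(0)-O(1+D_0).$$

Put $J=I_m(U)/m$. Then $J\le J_1(0)=f(0)+O(1)$ and $f(0)\le\Lambda+1$. Therefore

$$D_0\ge\frac{\delta J}{\Lambda}-O(1/\Lambda).$$

Finally, let $\Lambda'=\Lambda+\gamma_m/m$. The difference of the two ratios in the lemma is

$$\frac J{\Lambda'}-\frac{J+D_0}{\Lambda'+\delta}=\frac{\delta J/\Lambda'-D_0}{\Lambda'+\delta}\le O(\Lambda^{-2}).\qquad∎$$

## References

[1] C.-C. Wang, "On the capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback," *IEEE Trans. Inf. Theory*, vol. 58, no. 2, 2012.

[2] M. Gatzianas, L. Georgiadis, and L. Tassiulas, "Multiuser broadcast erasure channel with feedback: Capacity and algorithms," *IEEE Trans. Inf. Theory*, vol. 59, no. 9, 2013.

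[3] M. A. Maddah-Ali and D. Tse, "Completely stale transmitter channel state information is still very useful," *IEEE Trans. Inf. Theory*, vol. 58, no. 7, 2012.

[4] C. He, S. Yang, and P. Piantanida, "A novel transmission scheme for the $K$-user broadcast channel with delayed CSIT," arXiv preprint, May 2017.

[5] X. Yi and D. Gesbert, "Precoding methods for the MISO broadcast channel with delayed CSIT," *IEEE Trans. Wireless Commun.*, vol. 12, no. 5, 2013.

[6] A. Vahid, M. A. Maddah-Ali, and A. S. Avestimehr, "Approximate capacity region of the MISO broadcast channels with delayed CSIT," *IEEE Trans. Commun.*, vol. 64, no. 7, 2016; arXiv:1405.1143.

[7] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 59, no. 3, 2013.

[8] H. Kim, Y.-K. Chia, and A. El Gamal, "A note on the broadcast channel with stale state information at the transmitter," *IEEE Trans. Inf. Theory*, vol. 61, no. 7, 2015.

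[9] Y. Kochman and R. Zamir, "Joint Wyner–Ziv/dirty-paper coding by modulo-lattice modulation," *IEEE Trans. Inf. Theory*, vol. 55, no. 11, 2009; arXiv:0801.0815.

[10] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, no. 2, 1966.

[11] A. Ben-Yishai and O. Shayevitz, "Interactive schemes for the AWGN channel with noisy feedback," *IEEE Trans. Inf. Theory*, vol. 63, no. 4, 2017; arXiv:1509.03085.

[12] Y.-H. Kim, "Capacity of a class of deterministic relay channels," *IEEE Trans. Inf. Theory*, vol. 54, no. 3, 2008.

[13] E. Telatar, "Capacity of multi-antenna Gaussian channels," *European Trans. Telecommun.*, vol. 10, no. 6, 1999.

[14] A. El Gamal, "The feedback capacity of degraded broadcast channels," *IEEE Trans. Inf. Theory*, vol. 24, no. 3, 1978.

[15] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Information and Control*, vol. 36, no. 2, 1978.
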